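\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{target}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\err}{\operatorname{err}}

\title{Learning Optimal Equilibria in Extensive-Form Games\\
via a Single Regret Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang et al.\ (NeurIPS 2023) proved that learning dynamics can reach an
\emph{optimal} equilibrium of a mediator-augmented extensive-form game, and
that the last iterate does so at rate $T^{-1/4}$. We derive this theorem from
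one regret inequality for one learner. The proof needs no Lagrange multiplier,
duality, optimism or stopping rule. It works with any regret minimizer, and
with a standard one it improves the rate to $T^{-1/2}$.

We also give short proofs of the accompanying results: the optimal equilibria
are the maximin strategies of a zero-sum extensive-form game, and average
no-regret play in that game converges to them.
\end{abstract}

\section{Introduction}

Why should a learning process settle on the \emph{best} equilibrium of a game?
Low regret alone gives no control over which equilibrium is approached. Zhang
et al.~\cite{Z23} obtained such control by letting a mediator do the learning,
against an opponent who searches for profitable deviations. Their setting
includes sequential mechanism design and information design, as well as
correlated, communication and certification equilibria. They established three
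things.
\begin{enumerate}
\item[(A)] For a large enough Lagrange multiplier, the optimal equilibria are
the maximin strategies of a zero-sum extensive-form game
\cite[Propositions 3.1 and 3.2]{Z23}.
\item[(B)] Under no-regret play in this game, the mediator's average strategy
converges at rate $T^{-1/4}$, or at rate $T^{-1/2}$ with optimistic learners
\cite[Theorem D.1, Corollaries 3.3 and 3.4]{Z23}.
\item[(C)] There are dynamics whose \emph{last iterate} converges at rate
$T^{-1/4}$ \cite[Theorem 3.5]{Z23}.
\end{enumerate}

Our main target is (C). Its original proof has four steps. It passes to the
Lagrangian game with multiplier $T^{1/4}$. It imports a theorem
of~\cite{APFS22} by which some iterate of optimistic gradient descent/ascent
has a small duality gap. It converts that gap into bounds on optimality and on
incentives. Finally, it freezes play once the good iterate appears.

\paragraph{Summary of Our Results}
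We replace all four steps by one observation. Suppose the mediator holds a pool
of strategies whose average is an $\eps$-equilibrium, and a learner proposes
one more. If adding the proposal lets some deviation gain more than $\eps$,
then that deviation gains more than $\eps$ against the proposal itself. The
mediator can therefore discard the proposal and charge the learner $\eps$ in
regret. The regret bound then forces the pool to be both large and nearly
optimal (Theorem~\ref{thm:main}).

This proves (C) with rate $T^{-1/2}$ (Corollary~\ref{cor:rate}). A variant that
is not told the horizon has rate $T^{-1/3}$ in every round
(Proposition~\ref{prop:anytime}).

Our proof of (C) does not use (A) or (B). We prove both in
Section~\ref{sec:lagrange}, so that the entire chain of results is covered. For
(A), inspecting the vertices of a polytope replaces the original argument
through conic hulls, Sion's theorem and linear programming duality. The game
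construction and the proof of (B) are those of~\cite{Z23}, condensed. We do not
revisit the separate binary-search procedure of~\cite[Section 3.2]{Z23}.

\subsection{Related work}

Our dynamics combine two known ideas. The first is Polyak's switching
method~\cite{Polyak67}, which steps along the objective at nearly feasible
points and along a violated constraint elsewhere. The division of the regret
into two kinds of rounds comes from its analysis; see~\cite{DGNS19,LZ20}, and
see~\cite{Hazan06} for online learners run against a separation oracle. The
standard switching guarantee concerns the best, or the average, of the nearly
feasible iterates. It does not apply to the last point played.

The second idea is to play the running average of a learner's outputs, due to
Nesterov and Shikhman~\cite{NS15} and, for arbitrary learners, to
Cutkosky~\cite{Cut19}. Cai, Luo, Wei and Zheng~\cite{CLWZ25} use it to turn
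average convergence into last-iterate convergence in games. These results give
the shortest other routes to (C) that we know. Cutkosky's conversion, applied
to the penalized objective, gives $T^{-1/4}$. The reduction of~\cite{CLWZ25},
applied to the optimistic part of (B), gives $T^{-1/2}$. Both routes still need
a tuned multiplier and the conversion of gaps, and the second also needs
optimistic learners on both sides. What we add is the rule of testing the
tentative average and undoing the step when the test fails. To our knowledge,
this rule and its analysis are new.

Statement (A) is an instance of exact penalization~\cite{HM79}. Our
Lemma~\ref{lem:vertex} is an elementary form of Hoffman's error
bound~\cite{Hoffman52}, and we claim no novelty for it. Yorulmaz and
Ba\c{s}ar~\cite[Lemma E.2]{YB26} recently proved the exactness in (A) for
extensive-form correlated equilibria, again by linear programming duality.

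\section{Preliminaries}

We use the model of~\cite{ZS22,Z23}. A finite extensive-form game $\Gamma$ has
players $1,\dots,n$ with perfect recall and a mediator, agent $0$, whose recall
may be imperfect. Mixed strategies are written in sequence form. They form
polytopes $X_i$ for the players and $\Xi$ for the mediator, and the expected
utilities $u_0,\dots,u_n$ are linear in each agent's strategy. We rescale so
that all utilities lie in $[0,1]$.

Each player has a given \emph{direct} pure strategy $d_i$, such as reporting
truthfully or obeying recommendations. There are a vector $c$ and matrices
$A_i$, with norms polynomial in the size of $\Gamma$, such that
\[
c^\top\mu=u_0(\mu,d),\qquad
\mu^\top A_ix_i=u_i(\mu,x_i,d_{-i})-u_i(\mu,d)
\qquad(\mu\in\Xi,\ x_i\in X_i).
\]
The \emph{equilibrium gap} is
\[
g(\mu):=\max_i\max_{x_i\in X_i}\mu^\top A_ix_i .
\]
This formula defines a convex, positively homogeneous function on the whole
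ambient space. On $\Xi$ it lies in $[0,1]$, since $x_i=d_i$ gains nothing. An
\emph{optimal equilibrium} is a solution of
\begin{equation}\tag{G}\label{eq:G}
v:=\max\{c^\top\mu:\ \mu\in\Xi,\ g(\mu)=0\}.
\end{equation}
As in~\cite{Z23}, this program is taken to be feasible. Under the revelation
principle, feasibility follows from Nash's theorem, and restricting to direct
equilibria loses nothing. Fix an optimal equilibrium $\mu^*$.

Convergence in~\cite{Z23} is measured by the equilibrium gap and the loss in
objective value. We combine the two into
\[
\err(\mu):=\max\{g(\mu),\ v-c^\top\mu\}.
\]
On $\Xi$, this function is convex, lies in $[0,1]$, and vanishes exactly at the
optimal equilibria.

\paragraph{Regret minimization}
In round $t$, a regret minimizer on $\Xi$ outputs $p^{(t)}\in\Xi$ and then
receives a reward vector $r^{(t)}$. Its regret is
\[
\Reg^T:=\max_{\mu\in\Xi}\sum_{t=1}^T\langle r^{(t)},\mu-p^{(t)}\rangle .
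\]
We use the following standard bound~\cite[Theorem 1]{Zink03}. On a compact
convex set of diameter $D$, projected gradient ascent with step sizes
$t^{-1/2}$ satisfies
\begin{equation}\label{eq:ogd}
\Reg^T\le (D^2/2+M^2)\sqrt T
\end{equation}
for every $T$ and every sequence of reward vectors of Euclidean norm at most
$M$. Counterfactual regret minimization~\cite{CFR07} could be used instead.

\paragraph{Cost of an iteration}
Following~\cite{Z23}, we take a linear description of $\Xi$ as input. Its size
is polynomial for communication equilibria and, under the nested range
condition, for certification equilibria~\cite{ZS22}. For normal-form coarse,
extensive-form coarse and extensive-form correlated equilibria, it can be built
in fixed-parameter tractable time~\cite{ZFCS22,ZFS23}. A projection onto $\Xi$
is a convex quadratic program over this description. Call an iteration
\emph{efficient} if it takes time polynomial in the sizes of $\Gamma$ and of
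the description. The theorem to be proved then reads as follows.

\begin{target}[{\cite[Theorem 3.5]{Z23}}]
There are dynamics with efficient iterations in which the mediator's strategy
in round $T$ satisfies $\err(\mu^{(T)})=O(T^{-1/4})$.
\end{target}

The dynamics in~\cite{Z23} are tuned to $T$. Here and below, $O(\cdot)$ hides
only factors polynomial in the size of $\Gamma$.

\section{Last-iterate convergence without a Lagrangian}\label{sec:main}

In Algorithm~\ref{alg:pool}, the pool consists of $N$ proposals with sum $s$.
The mediator plays the average of the pool and the newest proposal, and the
players respond to the strategy that is played.

\begin{algorithm}[ht]
\caption{Keep or discard}\label{alg:pool}
\textbf{input:} a regret minimizer $\mathcal R$ on $\Xi$, a tolerance $\eps>0$\;
$s\gets0$, $N\gets0$\;
\For{$t=1,2,\dots$}{
  get a proposal $p^{(t)}$ from $\mathcal R$, and play
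  $\mu^{(t)}:=(s+p^{(t)})/(N+1)$\;
  \eIf{$g(\mu^{(t)})\le\eps$}{
    \emph{keep:} set $s\gets s+p^{(t)}$ and $N\gets N+1$, and send
    $r^{(t)}:=c$ to $\mathcal R$\;
  }{
    \emph{discard:} choose $a=A_ix_i$ with $a^\top\mu^{(t)}>\eps$, and send
    $r^{(t)}:=-a$ to $\mathcal R$\;
  }
}
\end{algorithm}

\begin{theorem}\label{thm:main}
If $\eps T\ge\Reg^T+2/\eps$, then $\err(\mu^{(T+1)})\le2\eps$.
\end{theorem}

\begin{proof}
Since $\err\le1$, we may assume $\eps\le1$. The test ensures that
$g(s)\le N\eps$ at all times. In a discarding round we therefore have
$a^\top s\le N\eps$ and $a^\top(s+p^{(t)})>(N+1)\eps$, so
$a^\top p^{(t)}>\eps$. As $a^\top\mu^*\le0$, this round adds more than $\eps$
to the regret against $\mu^*$. A keeping round adds $v-c^\top p^{(t)}$.

Now let $s$ and $N$ be the values after round $T$. Summing over the rounds
gives
\begin{equation}\label{eq:key}
\Reg^T\ \ge\ (T-N)\eps+Nv-c^\top s .
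\end{equation}
Using $c^\top s\le N$, then \eqref{eq:key}, then the hypothesis, we get
\[
2N\ \ge\ c^\top s-N(v-\eps)\ \ge\ \eps T-\Reg^T\ \ge\ 2/\eps .
\]
Thus $N\ge1/\eps$ and $c^\top(s/N)\ge v-\eps$, so $\err(s/N)\le\eps$. The
strategy $\mu^{(T+1)}$ is a mixture of $s/N$ and $p^{(T+1)}$, with weight
$1/(N+1)\le\eps$ on the latter. By convexity, its error is at most $2\eps$.
\end{proof}

\begin{corollary}[Last-iterate convergence]\label{cor:rate}
Suppose that $\Reg^t\le K\sqrt t$ for all $t$, where $K\ge0$. Given $T$, run
Algorithm~\ref{alg:pool} with $\eps=(K+2)/\sqrt T$. Then
\[
\err(\mu^{(t+1)})\le\frac{2(K+2)}{\sqrt T}\qquad\text{for every }t\ge T .
\]
\end{corollary}

\begin{proof}
For $t\ge T$ we have $\eps t\ge(K+2)\sqrt t\ge\Reg^t+2/\eps$.
\end{proof}

By \eqref{eq:ogd}, $K$ can be taken polynomial in the size of $\Gamma$. An
iteration consists of one update of $\mathcal R$ and one best response per
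player, and a best response takes one bottom-up pass through the game tree. So
iterations are efficient. Applying the corollary with $T-1$ in place of $T$
proves (C), with $T^{-1/2}$ in place of $T^{-1/4}$.

Apart from the rate, these dynamics differ from those of~\cite{Z23} in two
ways.
\begin{enumerate}
\item The players best respond instead of taking gradient steps. (Best
responses are also needed in~\cite{Z23}, to evaluate the duality gap that
triggers the freeze.)
\item The learner's payoffs $\langle r^{(t)},\mu\rangle$ stay in $[-1,1]$ for
all $\mu\in\Xi$. In~\cite{Z23}, bounded payoffs require a binary search over a
sequence of games.
\end{enumerate}

\paragraph{Unknown horizon}
The dependence on $T$ can be removed by shrinking the tolerance as the pool
grows. The rate is still better than the one in (C).

\begin{proposition}\label{prop:anytime}
Suppose that $\Reg^t\le K\sqrt t$ for all $t$, where $K\ge1$. In each round of
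Algorithm~\ref{alg:pool}, use the tolerance $6K/\sqrt{N+1}$, with $N$ the pool
size at the start of the round. Then $\err(\mu^{(T+1)})\le10K\,T^{-1/3}$ for
every $T\ge1$.
\end{proposition}

The proof repeats that of Theorem~\ref{thm:main} and is given in
Appendix~\ref{app:proofs}.

\section{The zero-sum game and average play}\label{sec:lagrange}

We now prove (A) and (B). Let $X:=X_1\times\dots\times X_n$, and for
$\lambda\ge0$ put
\[
L_\lambda(\mu,x):=c^\top\mu-\lambda\sum_{i=1}^n\mu^\top A_ix_i,
\qquad
G(\mu):=\sum_{i=1}^n\max_{x_i\in X_i}\mu^\top A_ix_i .
\]
On $\Xi$ we have $g\le G\le ng$. Moreover, for all $\mu\in\Xi$ and $x\in X$,
\begin{equation}\label{eq:basic}
\min_{x'\in X}L_\lambda(\mu,x')=c^\top\mu-\lambda G(\mu),
\qquad L_\lambda(\mu^*,x)\ge v .
\end{equation}

\subsection{Exactness of the reduction}

\begin{lemma}\label{lem:vertex}
Let $h:\Xi\to[0,\infty)$ be a maximum of finitely many affine functions. Let
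$\phi:\Xi\to\mathbb R$ be convex, with $\phi\le0$ wherever $h=0$. Then
$\phi\le\kappa h$ for some $\kappa\ge0$.
\end{lemma}

\begin{proof}
The set $P=\{(\mu,y):\mu\in\Xi,\ h(\mu)\le y\le\max_\Xi h\}$ is a polytope. At
a vertex with $y=0$ we have $\phi(\mu)\le0$. Choose $\kappa\ge0$ so that
$\phi(\mu)\le\kappa y$ at the finitely many other vertices. By convexity this
inequality holds on all of $P$. Take $y=h(\mu)$.
\end{proof}

The function $G$ is a maximum over finitely many pure profiles. So the lemma
applies to $h=G$ and $\phi(\mu)=c^\top\mu-v$. Let $\lambda^*\ge0$ be the least
constant such that
\begin{equation}\label{eq:exact}
c^\top\mu-v\le\lambda^*G(\mu)\qquad\text{for all }\mu\in\Xi .
\end{equation}

\begin{proposition}
For every $\lambda>\lambda^*$, the problem
$\max_{\mu}\min_xL_\lambda(\mu,x)$ has value $v$, and its maximizers are
exactly the optimal equilibria. Furthermore, there is an $x^*\in X$ such that
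$(\mu^*,x^*,\lambda^*)$ is a saddle point of
$\max_\mu\min_{x,\,\lambda\ge0}L_\lambda(\mu,x)$.
\end{proposition}

\begin{proof}
By \eqref{eq:basic} and \eqref{eq:exact},
\[
\min_xL_\lambda(\mu,x)\le v-(\lambda-\lambda^*)G(\mu).
\]
For $\lambda\ge\lambda^*$ the value is therefore $v$, and every optimal
equilibrium attains it. For $\lambda>\lambda^*$, attaining it forces
$G(\mu)=0$, and then $c^\top\mu=v$.

For the last claim, von Neumann's minimax theorem~\cite{vN28} gives the
minimizer in the finite game $L_{\lambda^*}$ an optimal strategy $x^*$. Then
$L_{\lambda^*}(\mu,x^*)\le v\le L_\lambda(\mu^*,x)$ for all $\mu$, $x$ and
$\lambda\ge0$, which implies the saddle-point inequalities.
\end{proof}

Any saddle point has value $v$, so its multiplier satisfies \eqref{eq:exact}.
Hence $\lambda^*$ is the critical multiplier of~\cite{Z23}.

Lemma~\ref{lem:vertex} also applies with $h=\err$ and with $\phi$ the Euclidean
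distance to the set of optimal equilibria. All our rates therefore hold for
that distance as well, up to a constant that depends on the game and need not
be polynomial.

\begin{proposition}
For each $\lambda\ge0$, $L_\lambda$ is the payoff function of a two-player
zero-sum extensive-form game.
\end{proposition}

\begin{proof}
Chance draws $j\in\{0,\dots,n\}$ uniformly and shows it only to the minimizer.
A copy of $\Gamma$ follows. If $j\ge1$, the minimizer moves for player $j$,
with that player's information. Chance makes the moves prescribed by $d$ for
all remaining players. The mediator's information sets are those of $\Gamma$,
merged across the copies. At a leaf $z$ the mediator receives
\[
(n+1)\Big(u_0(z)+\lambda\sum_{i=1}^nu_i(z)\Big)\ \text{ if }j=0,
\qquad -(n+1)\lambda u_j(z)\ \text{ if }j\ge1 .
\]
The strategy sets are $\Xi$ and $X$, and averaging over $j$ gives
$L_\lambda(\mu,x)$.
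\end{proof}

\subsection{Convergence of averages}

\begin{proposition}\label{prop:avg}
Let the game $L_\lambda$, with $\lambda>0$, be played for $T$ rounds. Let
$\bar\mu,\bar x$ be the average strategies, and let $R$ be the sum of the
regrets on $\Xi,X_1,\dots,X_n$. Then
\[
c^\top\bar\mu\ge v-\frac RT,\qquad
g(\bar\mu)\le\frac1\lambda\Big(\max_{\mu,\mu'\in\Xi}c^\top(\mu-\mu')
+\frac RT\Big).
\]
\end{proposition}

\begin{proof}
The realized payoffs cancel in the sum of the regrets. So, by
\eqref{eq:basic},
\[
\frac RT=\max_\mu L_\lambda(\mu,\bar x)-\min_xL_\lambda(\bar\mu,x)
\ \ge\ v-c^\top\bar\mu+\lambda G(\bar\mu).
\]
Both bounds follow, because $G\ge g\ge0$ and $v=c^\top\mu^*$.
\end{proof}

\begin{corollary}
With efficient iterations, projected gradient ascent achieves
$\err(\bar\mu)=O(T^{-1/4})$, and its optimistic version achieves
$\err(\bar\mu)=O(T^{-1/2})$.
\end{corollary}

\begin{proof}
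For $\lambda\ge1$, running gradient ascent on the rewards divided by $\lambda$
gives $R=O(\lambda\sqrt T)$ by \eqref{eq:ogd}. Take $\lambda=T^{1/4}$. The
optimistic version gives $R=O(\lambda)$, by the standard bound proved as
Lemma~\ref{lem:opt}. Take $\lambda=T^{1/2}$.
\end{proof}

\section{Conclusions}

Last-iterate convergence to optimal equilibria follows from the regret of a
single learner against a single optimal equilibrium. The zero-sum reduction is
not needed for it, and the exactness of that reduction comes down to a polytope
having finitely many vertices. We do not know whether a rule as simple as
Algorithm~\ref{alg:pool} attains $O(T^{-1/2})$ without knowledge of the
horizon.

\begin{thebibliography}{99}\small
\bibitem{APFS22} I.~Anagnostides, I.~Panageas, G.~Farina, and T.~Sandholm.
On last-iterate convergence beyond zero-sum games. \emph{ICML}, 2022.
\bibitem{CLWZ25} Y.~Cai, H.~Luo, C.-Y.~Wei, and W.~Zheng. From average-iterate
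to last-iterate convergence in games: A reduction and its applications.
\emph{NeurIPS}, 2025. arXiv:2506.03464.
\bibitem{Cut19} A.~Cutkosky. Anytime online-to-batch conversions, optimism,
and acceleration. \emph{ICML}, 2019. arXiv:1903.00974.
\bibitem{DGNS19} P.~Dvurechensky, A.~Gasnikov, E.~Nurminski, and F.~Stonyakin.
Advances in low-memory subgradient optimization. arXiv:1902.01572, 2019.
\bibitem{HM79} S.-P.~Han and O.~L.~Mangasarian. Exact penalty functions in
nonlinear programming. \emph{Mathematical Programming} 17, 1979.
\bibitem{Hazan06} E.~Hazan. Approximate convex optimization by online game
playing. arXiv:cs/0610119, 2006.
\bibitem{Hoffman52} A.~J.~Hoffman. On approximate solutions of systems of
linear inequalities. \emph{J. Res. Nat. Bur. Standards} 49, 1952.
\bibitem{LZ20} G.~Lan and Z.~Zhou. Algorithms for stochastic optimization with
function or expectation constraints. \emph{Comput. Optim. Appl.} 76, 2020.
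\bibitem{MT20} Y.~Malitsky and M.~K.~Tam. A forward-backward splitting method
for monotone inclusions without cocoercivity. \emph{SIAM J. Optim.} 30, 2020.
\bibitem{NS15} Yu.~Nesterov and V.~Shikhman. Quasi-monotone subgradient
methods for nonsmooth convex minimization. \emph{J. Optim. Theory Appl.} 165,
2015.
\bibitem{vN28} J.~von Neumann. Zur Theorie der Gesellschaftsspiele.
\emph{Mathematische Annalen} 100, 1928.
\bibitem{Polyak67} B.~T.~Polyak. A general method of solving extremum
problems. \emph{Soviet Mathematics Doklady} 8, 1967.
\bibitem{RS13} A.~Rakhlin and K.~Sridharan. Optimization, learning, and games
with predictable sequences. \emph{NeurIPS}, 2013.
\bibitem{SALS15} V.~Syrgkanis, A.~Agarwal, H.~Luo, and R.~E.~Schapire. Fast
convergence of regularized learning in games. \emph{NeurIPS}, 2015.
\bibitem{YB26} A.~E.~Yorulmaz and T.~Ba\c{s}ar. Learning and steering in
incomplete-information games. arXiv:2611.07589, 2026.
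\bibitem{Z23} B.~H.~Zhang, G.~Farina, I.~Anagnostides, F.~Cacciamani,
S.~McAleer, A.~Haupt, A.~Celli, N.~Gatti, V.~Conitzer, and T.~Sandholm.
Computing optimal equilibria and mechanisms via learning in zero-sum
extensive-form games. \emph{NeurIPS}, 2023. arXiv:2306.05216.
\bibitem{ZFCS22} B.~H.~Zhang, G.~Farina, A.~Celli, and T.~Sandholm. Optimal
correlated equilibria in general-sum extensive-form games: Fixed-parameter
algorithms, hardness, and two-sided column-generation. \emph{EC}, 2022.
\bibitem{ZFS23} B.~H.~Zhang, G.~Farina, and T.~Sandholm. Team belief DAG:
Generalizing the sequence form to team games for fast computation of
correlated team max-min equilibria via regret minimization. \emph{ICML}, 2023.
\bibitem{ZS22} B.~H.~Zhang and T.~Sandholm. Polynomial-time optimal equilibria
with a mediator in extensive-form games. \emph{NeurIPS}, 2022.
arXiv:2206.15395.
\bibitem{Zink03} M.~Zinkevich. Online convex programming and generalized
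infinitesimal gradient ascent. \emph{ICML}, 2003.
\bibitem{CFR07} M.~Zinkevich, M.~Johanson, M.~Bowling, and C.~Piccione. Regret
minimization in games with incomplete information. \emph{NeurIPS}, 2007.
\end{thebibliography}

\appendix
\section{Omitted proofs}\label{app:proofs}

Nothing in this appendix is needed for Theorem~\ref{thm:main} or
Corollary~\ref{cor:rate}.

\begin{proof}[Proof of Proposition~\ref{prop:anytime}]
The test now maintains $g(s)\le6K\sqrt N$. Let $s$ and $N$ be the values after
round $T$, and put $m=N+1$ and $\delta=3K/\sqrt m$. A proposal discarded when
the pool had size $k\le N$ satisfies
\[
a^\top p^{(t)}>6K\big(\sqrt{k+1}-\sqrt k\big)\ge\delta .
\]
So \eqref{eq:key} holds with $\delta$ in place of $\eps$. Since $m\le2T$, we
have $\Reg^T\le K\sqrt T\le\delta T/2$. Hence
\[
m(1+\delta)\ \ge\ c^\top s-N(v-\delta)\ \ge\ \delta T/2 .
\]
Dividing by $\delta$ and using $K\ge1$ gives
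$T/2\le m(1+\sqrt m/3)\le\frac43m^{3/2}$. Next, $\mu^{(T+1)}=(s+p^{(T+1)})/m$
satisfies
\[
g(\mu^{(T+1)})\le\frac{6K\sqrt N+1}{m}\le\frac{7K}{\sqrt m},
\qquad
v-c^\top\mu^{(T+1)}\le\frac{N\delta+1}{m}\le\frac{4K}{\sqrt m}.
\]
Its error is thus at most $7K(8/(3T))^{1/3}\le10K\,T^{-1/3}$.
\end{proof}

\paragraph{The optimistic regret bound}
The following bound is standard~\cite{RS13,SALS15}. The form of the update and
the potential function follow~\cite{MT20}.

Let $W=\Xi\times X$ and $A=[A_1\ \cdots\ A_n]$, and define
$F(\mu,x)=(c-\lambda Ax,\ \lambda A^\top\mu)$. This map lists the agents'
reward vectors, and it is $\ell$-Lipschitz for $\ell=\lambda(1+\|A\|_2)$. Put
$\eta=1/(2\ell)$, choose $w_{-1}=w_0\in W$, and let
\[
w_{t+1}=\Pi_W\big(w_t+\eta\,(2F(w_t)-F(w_{t-1}))\big)\qquad(t\ge0).
\]
The Euclidean projection $\Pi_W$ splits over the factors of $W$, so each agent
updates using only its own rewards.

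\begin{lemma}\label{lem:opt}
The total regret satisfies
$R=\max_{w\in W}\sum_{t=1}^T\langle F(w_t),w-w_t\rangle
\le\ell\,\operatorname{diam}(W)^2$.
\end{lemma}

\begin{proof}
Fix $w\in W$. Write $F_t=F(w_t)$, $\Delta_t=F_t-F_{t-1}$ and
$b_t=\|w_t-w_{t-1}\|$, so that $2\eta\|\Delta_t\|\le b_t$. The potential
\[
\Phi_t=\|w-w_t\|^2-2\eta\langle\Delta_t,w-w_t\rangle+\tfrac12b_t^2
\]
is then nonnegative, and $\Phi_0=\|w-w_0\|^2$. Optimality of the projection
gives
\[
2\eta\langle F_t+\Delta_t,w-w_{t+1}\rangle
\le\|w-w_t\|^2-\|w-w_{t+1}\|^2-b_{t+1}^2 .
\]
Substitute $F_t=F_{t+1}-\Delta_{t+1}$, and use
$2\eta\langle\Delta_t,w_{t+1}-w_t\rangle\le b_tb_{t+1}
\le\frac12(b_t^2+b_{t+1}^2)$. This yields
\[
2\eta\langle F_{t+1},w-w_{t+1}\rangle\le\Phi_t-\Phi_{t+1}.
\]
Summing over $t=0,\dots,T-1$ completes the proof.
\end{proof}

\end{document}
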